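# The sharp Groenewold–Van Hove obstruction for arbitrary Lie algebras of observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotay, Grundling and Hurst proved that a nontrivial spin representation cannot be extended to any Lie algebra of polynomials on $S^2$ larger than the affine ones. We determine the possible images of all finite-dimensional quantizations of all Lie subalgebras of $C^\infty(M)$, for every symplectic manifold $M$. If $\dim M=2n$, a simple Lie algebra occurs if and only if its dual Coxeter number is at most $n+1$. We also find the largest quantizable algebra of polynomials on every compact coadjoint orbit.

## 1. Results

Let $M$ be a symplectic manifold and $A\subset C^\infty(M)$ a Lie subalgebra under the Poisson bracket. A *quantization* of $A$ is a Lie homomorphism $Q:A\to\mathfrak u(\mathcal H)$ with $\dim\mathcal H<\infty$. The self-adjoint operators of [GGH] are the $iQ(f)$. We do not assume that $Q$ is continuous or that $A$ is closed under multiplication.

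### Previous results

* Gotay, Grundling and Hurst [GGH] proved that no nontrivial irreducible representation of $\mathbb R\oplus\mathfrak{su}(2)$ extends to a larger Lie algebra of polynomials on $S^2$.
* Ginzburg and Montgomery [GM] showed that $C_c^\infty(M)$ has no nontrivial finite-dimensional representation; see also Avez [Av]. Gotay, Grabowski and Grundling [GGG] proved the same for the polynomial algebra generated by a finite-dimensional basic algebra on a compact $M$. Here "trivial" means that the image has dimension at most one. These theorems concern whole Poisson algebras, and do not say which Lie subalgebras can be quantized.
* Conjecture 3 of [GGT] predicts that a nontrivial quantization never extends beyond the normalizer of the basic algebra. This fails on $T^*S^1$, and [Go] calls the determination of the maximal quantizable subalgebras an outstanding problem.
* For arbitrary $A$, the restrictions I know come from polynomial identities. Razmyslov's work [Ra] on vector fields in $d$ variables bounds the dimension of a finite-dimensional simple quotient by $d^2+2d$. With $d=2n$, this allows $\mathfrak{su}(N)$ for $N\le 2n+1$.

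### New results

Write $h^\vee$ for the dual Coxeter number:

| | $\mathfrak{su}(N)$ | $\mathfrak{so}(N)$, $N\ge5$ | $\mathfrak{sp}(m)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $h^\vee$ | $N$ | $N-2$ | $m+1$ | 4 | 9 | 12 | 18 | 30 |

**Theorem 1.** *Let $M$ be any symplectic manifold of dimension $2n\ge2$, and let $\mathfrak k$ be a finite-dimensional real reductive Lie algebra. The following are equivalent.*

1. *$\mathfrak k$ is a quotient of a Lie subalgebra of $C^\infty(M)$.*
2. *Every simple ideal $\mathfrak s$ of $\mathfrak k_{\mathbb C}$ satisfies $h^\vee(\mathfrak s)\le n+1$.*

Subalgebras of $\mathfrak u(\mathcal H)$ are reductive, so this describes all images of quantizations. For example:

* All observables of an $N$-level system arise by quantizing some Lie algebra of classical observables if and only if $N\le n+1$.
* On $S^2$, or any surface, the image of a quantization is a sum of copies of $\mathfrak{su}(2)$ and $\mathbb R$.

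The theorem also restricts representations by unbounded operators, since it applies to the preimage of any finite-dimensional reductive subalgebra of the image.

For simple *subalgebras* of $C^\infty(M)$ the bound is classical and follows from the moment map (compare [Jo]). A *quotient* need not lift to $C^\infty(M)$, and this is the difficulty. No bound on $\dim\mathfrak s$ alone can give the theorem: $\mathfrak{sp}(n)$ is allowed, while $\mathfrak{su}(n+2)$ is forbidden and has smaller dimension for $n\ge4$.

Let $\mathfrak g\subset C^\infty(M)$ be a compact simple Lie algebra. Call an irreducible representation $\varrho:\mathfrak g\to\mathfrak u(\mathcal H)$ *rigid* if every extension $Q:A\to\mathfrak u(\mathcal H)$ to any Lie algebra $A$ with $\mathfrak g\subset A\subset C^\infty(M)$ satisfies
$$Q(A)\subset\varrho(\mathfrak g)+i\mathbb R\,\mathrm{Id}.$$

**Corollary 2.**

*(a) On $\mathbb{CP}^n$, and in particular on $S^2$, every irreducible representation of $\mathfrak{su}(n+1)$ is rigid.*

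*(b) For any $M$ and $\mathfrak g$, all but finitely many irreducible representations outside the following three series are rigid. The series are the Cartan powers of the standard representation of $\mathfrak{sp}(m)$ $(m\ge2)$, of the spin representation of $\mathfrak{so}(2m+1)$ $(m\ge3)$, and of the $7$-dimensional representation of $G_2$.*

Part (a) extends the theorem of [GGH] from polynomials to arbitrary smooth observables. If $1\in A$, $Q(1)\neq0$ and $\varrho$ is nontrivial, it says that $A=(\mathbb R\oplus\mathfrak g)\ltimes\ker Q$. The kernel cannot be removed from this statement: one may adjoin all functions flat at a point and quantize them by zero.

For polynomials there is no such kernel, and we obtain a complete answer on every orbit. Let $M\subset\mathfrak g^*$ be a coadjoint orbit of a compact connected semisimple group $G$, with $\mathfrak g\to C^\infty(M)$ injective. Let $P(M)$ be the algebra of polynomials on $M$. Let $\hat{\mathfrak g}$ be the Lie algebra of mean-zero functions whose Hamiltonian flows preserve the $G$-invariant Kähler metric of $(M,\omega)$.

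**Theorem 3.** *We have $\hat{\mathfrak g}\subset P(M)$. A Lie algebra $A$ with $\mathbb R\oplus\mathfrak g\subset A\subset P(M)$ has a finite-dimensional representation that is faithful on $\mathfrak g$ if and only if $A\subset\mathbb R\oplus\hat{\mathfrak g}$. For simple $\mathfrak g$, we have $\hat{\mathfrak g}=\mathfrak g$ except in these cases:*

| $\mathfrak g$ | $M$ | $\hat{\mathfrak g}$ |
|---|---|---|
| $\mathfrak{sp}(m)$, $m\ge2$ | $\mathbb{CP}^{2m-1}$ | $\mathfrak{su}(2m)$ |
| $\mathfrak{so}(2m+1)$, $m\ge3$ | $SO(2m+1)/U(m)$ | $\mathfrak{so}(2m+2)$ |
| $G_2$ | the quadric in $\mathbb{CP}^6$ | $\mathfrak{so}(7)$ |

In these three cases the standard, half-spin and vector representations of $\hat{\mathfrak g}$, respectively, are irreducible on $\mathfrak g$. The normalizer of $\mathfrak g$ is $\mathbb R\oplus\mathfrak g$. So for polynomials on orbits of compact simple groups, the prediction of [GGT] fails in exactly these cases.

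### Method

Suppose $h^\vee(\mathfrak s)>n+1$. We construct a Lie polynomial identity of the Poisson bracket that $\mathfrak s$ violates. In §3 we lift $\mathfrak s$, with uniform bounds, to functions vanishing to third order at a given point. In §4 we raise the order of vanishing to about $N$ by taking brackets, and then eliminate the dependence on the point by a resultant. The resultant has degree polynomial in $N$. Evaluating it along a balanced tree of brackets therefore costs only $O(\log N)$ derivatives.

The use of valuations and elimination was suggested by Chevalley's extension lemma and by valuation methods for associative algebras with identities [BS].

## 2. Notation

In §§2–4 everything is over $\mathbb C$. Let $\mathcal P=\mathbb C[[z_1,\dots,z_{2n}]]$ have the standard Poisson bracket and maximal ideal $\mathfrak m$. For $a,b\ge1$,
$$\{\mathfrak m^a,\mathfrak m^b\}\subset\mathfrak m^{a+b-2},\qquad \{\mathfrak m^a,\mathcal P\}\subset\mathfrak m^{a-1}.\tag{1}$$

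Let $\mathfrak s$ be a finite-dimensional simple Lie algebra. The coadjoint orbit of $\lambda\in\mathfrak s^*$ has dimension equal to the rank of the form $\lambda([\cdot,\cdot])$. The minimal nilpotent orbit has dimension $2h^\vee-2$ [Wa]. No nonzero orbit is smaller. Indeed, an upper bound on the rank defines a closed invariant cone, and every nonzero such cone contains the minimal orbit, by Borel's fixed point theorem.

**Throughout §§2–4 we assume $h^\vee(\mathfrak s)>n+1$.** We use two consequences.

**(H1)** $\mathfrak s$ has no proper subalgebra of codimension at most $n$.

Such a subalgebra would be isotropic for $\lambda([\cdot,\cdot])$, for any nonzero $\lambda$ annihilating it. That form would then have rank at most $2n$.

**(H2)** Every scalar $2$-cocycle on $\mathfrak s$ of rank at most $2n$ is zero.

This holds because, by Whitehead's lemma, every cocycle has the form $\lambda([\cdot,\cdot])$.

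Let $F$ be the free Lie algebra on the vector space $\mathfrak s$, and let $\pi:F\to\mathfrak s$ be the canonical surjection. Let $F_k$ be the finite-dimensional space of elements of degree at most $k$. Fix norms on $\mathfrak s$ and $F$.

A *lift* is a linear map $\sigma:\mathfrak s\to F$ with $\pi\sigma=\mathrm{id}$. It extends to an endomorphism of $F$ with $\pi\sigma=\pi$, so lifts can be composed.

## 3. Uniformly bounded lifts

**Proposition 4.** *There are $k$ and $C$ with the following property. For every Lie homomorphism $\varphi:F\to\mathcal P$ there is a lift $\sigma:\mathfrak s\to F_k$ with $\|\sigma\|\le C$ and $\varphi\sigma(\mathfrak s)\subset\mathbb C+\mathfrak m^2$.*

*Proof.* Suppose not. For each $j$ choose $\varphi_j$ admitting no such lift with $k=C=j$.

**Setup.** Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\Phi$ be the corresponding ultrapower of $\mathbb C$. Let $\mathcal O\subset\Phi$ be the ring of classes of bounded sequences. Let $\operatorname{st}:\mathcal O\to\mathbb C$ be the limit map, with kernel $I$. Then $\mathcal O$ is a valuation ring: if $t\notin\mathcal O$, then $t^{-1}\in I$.

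For a finite-dimensional complex vector space $V$ and a $\Phi$-subspace $E\subset\Phi\otimes V$, put
$$\overline E=\operatorname{st}\big(E\cap(\mathcal O\otimes V)\big)\subset V.$$
Then $\dim_{\mathbb C}\overline E=\dim_\Phi E$, as one sees by taking limits of orthonormal bases.

Put
$$L=\mathcal O\otimes F,\quad L_k=\mathcal O\otimes F_k,\quad q=\pi\circ\operatorname{st}:L\to\mathfrak s,\quad K_k=L_k\cap\ker q.$$
An element $a\in L$ is represented by a bounded sequence $(a_j)$ in some $F_k$. Define $\mathcal O$-linear maps
$$y(a)=\big(\varphi_j(a_j)(0)\big)_j\in\Phi,\qquad \rho(a)=\big(d(\varphi_j(a_j))(0)\big)_j\in\Phi^{2n}.$$
With $\Omega$ the standard symplectic form on $\Phi^{2n}$, we have
$$\beta(a,b):=y([a,b])=\Omega(\rho a,\rho b).$$
Thus $\beta$ is a $2$-cocycle of rank at most $2n$.

Since $\mathbb C+\mathfrak m^2$ is a Lie algebra, $\ker\rho$ is a subalgebra of $L$. Hence $\mathfrak s_0=q(\ker\rho)$ is a subalgebra of $\mathfrak s$.

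Call a $\mathbb C$-linear map $\tau:\mathfrak s\to L$ a *section* if $q\tau=\mathrm{id}$. If $\mathfrak s_0=\mathfrak s$, there is a section with values in $\ker\rho$. Represent it by bounded maps $\tau_j:\mathfrak s\to F_k$. Then $\pi\tau_j\to\mathrm{id}$ along the ultrafilter, and the lifts $\tau_j(\pi\tau_j)^{-1}$ contradict the choice of the $\varphi_j$. So $\mathfrak s_0\ne\mathfrak s$, and (H1) gives
$$\operatorname{codim}\mathfrak s_0>n.\tag{2}$$

**Step 1. No section satisfies $\beta(\tau\mathfrak s,\tau\mathfrak s)=0$.**

Otherwise the $\Phi$-linear extension $\rho\tau:\Phi\otimes\mathfrak s\to\Phi^{2n}$ has isotropic image. Its kernel $E$ then has codimension at most $n$. Since $\overline E\subset\mathfrak s_0$, this contradicts (2).

Consequently every section $\tau$ has a *leading value*: a nonzero $\mu=\beta(\tau x,\tau x')$ such that $\beta(\tau\mathfrak s,\tau\mathfrak s)\subset\mu\mathcal O$. To find one, take a largest entry of the matrix of this form in a basis of $\mathfrak s$.

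**Step 2. Let $\mu$ be a leading value of a section $\tau$. For every $k$ there is a section $\tau'$ with**
$$\beta(\tau'\mathfrak s,\;L_k+\tau'\mathfrak s)\subset\mu I.\tag{3}$$

For this step, divide $\beta$ by $\mu$, so that $\mu=1$. Put
$$H_{l,k}=\{a\in L_l:\beta(a,K_k)\subset I\},\qquad \mathfrak s'=\bigcup_l\bigcap_k q(H_{l,k}).$$
The spaces $H_{l,k}$ increase with $l$ and decrease with $k$. The identity
$$\beta([a,b],c)=\beta(a,[b,c])-\beta(b,[a,c])$$
gives $[H_{l,k+l},H_{l,k+l}]\subset H_{2l,k}$. Hence $\mathfrak s'$ is a subalgebra.

We bound its codimension. Take $k\ge l$ with $\tau\mathfrak s\subset L_l$, and let $X$ be a complement to $q(H_{l,k})$ in $\mathfrak s$. Regard $\mathfrak s^*$ as a subspace of $F_k^*$ by means of $\pi$.

Let $E_0$ be the kernel of $\rho:\Phi\otimes F_k\to\Phi^{2n}$, and let $E\subset\Phi\otimes F_k^*$ be its annihilator. Then $\dim\overline E\le2n$. The space $\overline E$ annihilates $\overline{E_0}$, and by counting dimensions it is the full annihilator. Since $\pi(\overline{E_0})\subset\mathfrak s_0$, it contains the annihilator of $\mathfrak s_0$ in $\mathfrak s^*$. By (2),
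$$\dim(\overline E\cap\mathfrak s^*)>n.\tag{4}$$

Now consider the graph
$$\Gamma=\{(x,\beta(\tau x,\cdot)):x\in\Phi\otimes X\}\subset(\Phi\otimes X)\oplus E.$$
We claim that the projection $\overline\Gamma\to\overline E/(\overline E\cap\mathfrak s^*)$ is injective. Suppose $x\in\mathcal O\otimes X$, that $\beta(\tau x,L_k)\subset\mathcal O$, and that $\xi=\operatorname{st}\beta(\tau x,\cdot)$ lies in $\mathfrak s^*$. Then $\beta(\tau x,K_k)\subset I$, so $\tau x\in H_{l,k}$. Hence
$$\operatorname{st}x\in X\cap q(H_{l,k})=0.$$
Thus $x\in I\otimes X$. Since $\beta(\tau\mathfrak s,\tau\mathfrak s)\subset\mathcal O$, we get $\beta(\tau x,\tau\mathfrak s)\subset I$, which says that $\xi=0$. This proves the claim.

By (4), $\dim X=\dim\overline\Gamma<n$. Therefore $\operatorname{codim}\mathfrak s'<n$, and $\mathfrak s'=\mathfrak s$ by (H1).

So there is an $l$ with $q(H_{l,k})=\mathfrak s$ for all $k$. Enlarge the given $k$ so that $k\ge2l$, and choose a section $\tau'$ with values in $H_{l,k}$. Because $IL_k\subset K_k$, we have $I\cdot\beta(\tau'\mathfrak s,L_k)\subset I$. Hence $\beta(\tau'\mathfrak s,L_k)\subset\mathcal O$.

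Define $b(x,x')=\operatorname{st}\beta(\tau'x,\tau'x')$. For $a\in L_k$ we have $a-\tau'qa\in K_k$, so
$$\operatorname{st}\beta(\tau'x,a)=b(x,qa).\tag{5}$$
Taking $a=[\tau'x',\tau'x'']$ and summing cyclically shows that $b$ is a cocycle on $\mathfrak s$. Its minors of size greater than $2n$ vanish, because those of $\beta$ do. By (H2), $b=0$. Now (5) gives (3).

**Step 3. The contradiction.**

We construct sections $\tau_1,\tau_2,\dots$ and elements $a_i,b_i\in\tau_i\mathfrak s$ with these properties:

* $\mu_i=\beta(a_i,b_i)$ is a leading value of $\tau_i$;
* $\mu_{i+1}\in\mu_iI$;
* different pairs $(a_i,b_i)$ are $\beta$-orthogonal.

Start with any section $\tau_1$. Given the first $r$ sections, apply Step 2 to $\tau_r$, with $k$ so large that $L_k$ contains all $a_i,b_i$ for $i\le r$. Put
$$\tau_{r+1}x=\tau'x-\sum_{i=1}^r\frac{\beta(\tau'x,b_i)\,a_i-\beta(\tau'x,a_i)\,b_i}{\mu_i}.$$
By (3), the coefficients lie in $(\mu_r/\mu_i)I\subset I$. So $\tau_{r+1}$ is a section. By construction its image is orthogonal to all $a_i,b_i$ with $i\le r$. Therefore
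$$\beta(\tau_{r+1}x,\tau_{r+1}x')=\beta(\tau'x,\tau_{r+1}x')\in\mu_rI.$$
Step 1 now supplies $a_{r+1}$ and $b_{r+1}$.

The first $n+1$ pairs show that $\beta$ has rank at least $2n+2$, a contradiction. ∎

**Proposition 5.** *Proposition 4 holds, with other constants, with $\mathfrak m^3$ in place of $\mathbb C+\mathfrak m^2$.*

*Proof.* Choose $\sigma_0$ by Proposition 4, so that $\varphi\sigma_0(F)\subset\mathbb C+\mathfrak m^2$. By (1), taking the quadratic part is a Lie homomorphism on $\mathbb C+\mathfrak m^2$. Let $\psi$ be the quadratic part of $\varphi\sigma_0$, and let $v_1,\dots,v_{2n}$ be a basis of $\mathbb C^{2n}$.

For $i=1,\dots,2n$ in turn, apply Proposition 4 to the Taylor expansion at $v_i$ of the homomorphism $\psi\sigma_1\cdots\sigma_{i-1}$. This gives a lift $\sigma_i$ such that all quadratic forms in $\psi\sigma_1\cdots\sigma_i(F)$ are critical at $v_i$. They remain critical at $v_1,\dots,v_{i-1}$, because $\sigma_i(F)\subset F$.

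A quadratic form that is critical at every vector of a basis is zero. Hence
$$\varphi\sigma_0\cdots\sigma_{2n}(F)\subset\mathbb C+\mathfrak m^3.$$
Finally, compose with a fixed lift $\mathfrak s\to[F,F]$, which exists because $\mathfrak s$ is perfect. By (1), this removes the constants.

We have composed $2n+2$ lifts of bounded degree and norm. So the composite has degree and norm bounded independently of $\varphi$. ∎

## 4. An identity that $\mathfrak s$ violates

We use the following standard fact, the existence of the Chow form of a Veronese image [GKZ, Ch. 3, §2].

**Resultants.** Let $Z$ be an irreducible projective variety of dimension $d$ and degree $\delta$, and let $N\ge1$. There is a polynomial $\operatorname{Res}(f_0,\dots,f_d)$ in the coefficients of $d+1$ forms of degree $N$ that vanishes exactly when the forms have a common zero on $Z$. It is homogeneous of degree $\delta N^d$ in each form.

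**Proposition 6.** *There is $w\in F$ such that $\pi(w)\ne0$, and $\varphi(w)(0)=0$ for every Lie homomorphism $\varphi:F\to\mathcal P$.*

*Proof.* **Step 1. A projective family of subspaces.**

Let $V=F_k$, with $k$ as in Proposition 5. The map $V\to\mathcal P/\mathfrak m^3$ induced by $\varphi$ depends polynomially on finitely many Taylor coefficients of $\varphi|_{\mathfrak s}$. These form an arbitrary point $c$ of an affine space. Let $W_c$ be the kernel of this map.

On a dense Zariski-open set $U$, the dimension of $W_c$ is a constant $r$, and $c\mapsto W_c$ is a morphism to the Grassmannian $\operatorname{Gr}(r,V)$. Let $Z$ be the Zariski closure of its image. It is irreducible. It is also the Euclidean closure, because the image is constructible. We claim:

* **(a)** $\pi(W)=\mathfrak s$ for every $W\in Z$.
* **(b)** For every $\varphi$ there is $W\in Z$ with $\varphi(W)\subset\mathfrak m^3$.

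For (a), write $W=\lim W_{c_j}$ with $c_j\in U$. Proposition 5 gives uniformly bounded lifts into the $W_{c_j}$, and a subsequence converges to a lift into $W$. For (b), approximate the point $c$ of $\varphi$ by points $c_j\in U$, and take a limit point of the $W_{c_j}$.

**Step 2. Lifts that are linear in Plücker coordinates.**

Embed $Z$ in $\mathbb P(\Lambda^rV)$, and let $d$ and $\delta$ be its dimension and degree. Let $x_1,\dots,x_m$ be a basis of $\mathfrak s$, and let $\lambda_1,\dots,\lambda_m\in V^*$ be the coordinates of $\pi$. For $\theta\in\Lambda^{r-m}V^*$ and $\zeta\in\Lambda^rV$, put
$$g_\theta(\zeta)=\langle\lambda_1\wedge\dots\wedge\lambda_m\wedge\theta,\zeta\rangle.$$
Define a linear map $\sigma_\theta(\zeta):\mathfrak s\to V$ by
$$\xi\big(\sigma_\theta(\zeta)x_i\big)=\langle\lambda_1\wedge\dots\wedge\xi\wedge\dots\wedge\lambda_m\wedge\theta,\zeta\rangle\qquad(\xi\in V^*),$$
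where $\xi$ replaces $\lambda_i$. Both $g_\theta$ and $\sigma_\theta$ are linear in $\zeta$, and
$$\pi\sigma_\theta(\zeta)=g_\theta(\zeta)\,\mathrm{id}\qquad\text{for all }\zeta\in\Lambda^rV.$$
If $\zeta$ represents a subspace $W$, then $\sigma_\theta(\zeta)$ takes values in $W$, as one sees by taking $\xi\in W^\perp$.

By (a), the linear system $\{g_\theta\}$ has no base point on $Z$. So $d+1$ general members $g_0,\dots,g_d$ have no common zero on $Z$. Let $\sigma_0(\zeta),\dots,\sigma_d(\zeta)$ be the corresponding maps.

**Step 3. Raising the order of vanishing.**

Choose an $\mathfrak{sl}_2$-triple $e,h,f$ in $\mathfrak s$, with $[h,e]=2e$ and $[e,f]=h$. Put $B=\pi^{-1}(\mathbb Ce)$, and define $\chi\in B^*$ by $\pi(a)=\chi(a)e$. For $N\ge1$, set
$$w_i(\zeta)=\Big(\tfrac12\operatorname{ad}\big(\sigma_i(\zeta)h\big)\Big)^{N-1}\sigma_i(\zeta)e,\qquad i=0,\dots,d.$$
Each $w_i$ is a homogeneous polynomial of degree $N$ in $\zeta$, and $\pi w_i(\zeta)=g_i(\zeta)^Ne$. So the $w_i$ take values in a finite-dimensional subspace $B_N\subset B$, and $\chi\circ w_i=g_i^N$.

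By (b) and (1), for every $\varphi$ there is a point $[\zeta_\varphi]\in Z$ such that
$$\varphi(Y_\varphi)\subset\mathfrak m^{N+2},\qquad\text{where }Y_\varphi=\operatorname{span}\{w_i(\zeta_\varphi):0\le i\le d\}.\tag{6}$$

**Step 4. Eliminating $\zeta$.**

For $\eta\in B_N^*$, put
$$R(\eta)=\operatorname{Res}(\eta\circ w_0,\dots,\eta\circ w_d).$$
This is a homogeneous polynomial of degree $D=(d+1)\delta N^d$. Let $t\in B_N^{\otimes D}$ be the symmetric tensor with $\eta^{\otimes D}(t)=R(\eta)$. It does not depend on $\varphi$.

The forms $g_i^N$ have no common zero on $Z$, so $\chi^{\otimes D}(t)\ne0$.

If $\eta$ annihilates $Y_\varphi$, then $\zeta_\varphi$ is a common zero of the forms $\eta\circ w_i$, so $R(\eta)=0$. Hence the symmetric tensor $t$ maps to zero in $(B_N/Y_\varphi)^{\otimes D}$. Therefore
$$\text{for every }\varphi,\ t\text{ is a sum of pure tensors, each having a factor in }Y_\varphi.\tag{7}$$

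**Step 5. Returning to a Lie polynomial.**

Regard $f$ as an element of $F_1$, and define
$$a*b=-\tfrac12[a,[b,f]]\qquad(a,b\in B).$$
Since $[e,[e,f]]=-2e$ in $\mathfrak s$, we have $a*b\in B$ and $\chi(a*b)=\chi(a)\chi(b)$. By (1), if $\varphi(a)$ or $\varphi(b)$ lies in $\mathfrak m^p$ with $p\ge2$, then $\varphi(a*b)\in\mathfrak m^{p-2}$.

Let $T:B^{\otimes D}\to B$ multiply the $D$ factors by $*$ along a fixed binary tree of depth $\lceil\log_2D\rceil$. Choose $N$ so large that
$$N+2-2\lceil\log_2D\rceil\ge1.$$
This is possible because $D=(d+1)\delta N^d$, and $d,\delta$ do not depend on $N$.

Put $w=T(t)$. Then $\chi(w)=\chi^{\otimes D}(t)\ne0$, so $\pi(w)\neq0$. By (6) and (7), $\varphi(w)\in\mathfrak m$ for every $\varphi$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Theorem 1, (1)⇒(2).** Complexifying and projecting to a simple ideal gives a surjection $Q:A_{\mathbb C}\to\mathfrak s$, with $A_{\mathbb C}\subset C^\infty(M,\mathbb C)$. Suppose $h^\vee(\mathfrak s)>n+1$, and take $w$ from Proposition 6. Since $F$ is free, there is a homomorphism $\iota:F\to A_{\mathbb C}$ with $Q\iota=\pi$.

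For any $p\in M$, compose $\iota$ with Taylor expansion in Darboux coordinates centred at $p$. This is a homomorphism $F\to\mathcal P$, so $\iota(w)(p)=0$. Thus $\iota(w)=0$. Then $\pi(w)=Q\iota(w)=0$, a contradiction.

**Theorem 1, (2)⇒(1).** Let $r=\dim\mathfrak k$. Call a real Lie polynomial in $r$ variables an *identity* if it vanishes on all $r$-tuples from $\mathbb Q[z_1,\dots,z_{2n}]$. By Zariski density, an identity vanishes on all tuples of complex polynomials. By truncation, it vanishes on $\mathcal P^r$.

Each simple ideal of $\mathfrak k_{\mathbb C}$ embeds in $\mathcal P$: expand its linear functions in holomorphic Darboux coordinates on the minimal orbit, which has dimension $2h^\vee-2\le2n$. Also $\mathbb C$ embeds in $\mathcal P$. Hence every identity holds in $\mathfrak k$.

It remains to find $u\in C^\infty(M)^r$ that satisfies no Lie relations other than identities. Sending $u$ to a basis of $\mathfrak k$ then defines the required surjection.

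List the $r$-tuples of rational polynomials as $p^{(1)},p^{(2)},\dots$, each occurring infinitely often. Choose disjoint balls in a compact subset of a Darboux chart. Let $\kappa_j$ be a cutoff function supported in the $j$-th ball and equal to $1$ near its centre. For distinct $\varepsilon_j>0$ decreasing sufficiently fast,
$$u=\sum_j\varepsilon_j\kappa_jp^{(j)}$$
is smooth.

If $w(u)=0$, then each polynomial $w(\varepsilon_jp^{(j)})$ vanishes on an open set, and so is zero. For each rational tuple $p$, we thus have $w(\varepsilon p)=0$ for infinitely many $\varepsilon$, and hence for $\varepsilon=1$. So $w$ is an identity. ∎

The algebra just constructed does not contain $1$. One may therefore adjoin the constants and impose the usual normalization $iQ(1)=\mathrm{Id}$.

**Corollary 2.** We may assume $\dim\mathcal H>1$. The algebra $Q(A)$ is compact and acts irreducibly, so its centre is scalar. Let $\mathfrak k\supset\varrho(\mathfrak g)$ be its semisimple part. We must show that $\mathfrak k=\varrho(\mathfrak g)$.

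If $\mathfrak k$ were not simple, $\mathcal H$ would be a tensor product of two $\mathfrak g$-modules of dimension greater than one. Such a product is reducible. This is clear if one factor is trivial. Otherwise $\sum x_i\otimes x_i$, for an orthonormal basis $x_i$ of $\mathfrak g$, is a nonzero traceless intertwiner. So $\mathfrak k$ is simple, and Theorem 1 gives $h^\vee(\mathfrak k)\le n+1$.

(a) Here $\operatorname{rank}\mathfrak k\ge n$. The table shows that $h^\vee\ge\operatorname{rank}+1$, with equality only in types A and C. So $\mathfrak k$ is $\mathfrak{su}(n+1)$ or $\mathfrak{sp}(n)$, and these coincide for $n=1$.

For $n\ge2$, the nontrivial irreducible representations of $\mathfrak{su}(n+1)$ of dimension at most $2n$ are $\mathbb C^{n+1}$, its dual, and $\Lambda^2\mathbb C^4$ when $n=3$. A symplectic representation containing one of the first two contains both, and the third is orthogonal. So $\mathfrak{su}(n+1)$ does not embed in $\mathfrak{sp}(n)$. Hence $\mathfrak k=\varrho(\mathfrak g)$.

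(b) Only finitely many compact simple $\mathfrak k$ have $h^\vee(\mathfrak k)\le n+1$. We use the following consequence of Dynkin's classification of inclusions between irreducible linear Lie algebras [Dy, Table 5]. For fixed nonisomorphic simple $\mathfrak g$ and $\mathfrak k$, only finitely many irreducible $\mathfrak g$-modules extend to $\mathfrak k$ along some embedding $\mathfrak g\to\mathfrak k$, apart from the three series listed in (b). This proves (b). ∎

## 6. Proof of Theorem 3

As in [GGG], we use the $L^2$ inner product on $C^\infty(M)$, which is invariant under all Poisson brackets. Since $M$ is homogeneous, the $G$-isotypic components of $L^2(M)$ are finite-dimensional, and a function commuting with $\mathfrak g$ is constant.

The space $P(M)$ is dense and is a sum of finite-dimensional $G$-modules, so it contains every isotypic component. The algebra $\hat{\mathfrak g}$ is finite-dimensional and $G$-invariant, so $\hat{\mathfrak g}\subset P(M)$. The adjoint representation of $\mathbb R\oplus\hat{\mathfrak g}$ is faithful on $\mathfrak g$, which proves the "if" direction.

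Conversely, let $Q$ be a finite-dimensional representation of $A$ that is faithful on $\mathfrak g$. Write $A=\mathbb R\oplus A_0$, where $A_0$ is the subalgebra of mean-zero functions.

**Step 1. $A_0$ is finite-dimensional.**

Let $J=A_0\cap\ker Q$. Both $A_0$ and $J$ are $\mathfrak g$-submodules of $P(M)$, so they are orthogonal sums of their finite-dimensional isotypic components. Hence $A_0=J^\perp\oplus J$. By invariance of the inner product, both summands are ideals, so they commute. The summand $J^\perp$ is finite-dimensional.

For $x\in\mathfrak g$ write $x=x'+x''$, with $x'\in J^\perp$ and $x''\in J$. Both projections are $\mathfrak g$-equivariant Lie homomorphisms, and $x\mapsto x'$ is injective.

Let $\mathfrak g_1$ be a simple ideal of $\mathfrak g$, with orthonormal basis $x_i$. The function $\sum x_i'x_i''$ is invariant, hence constant. Its mean is zero by orthogonality, so it vanishes. Thus the multiplication map
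$$\mathfrak g_1\otimes\mathfrak g_1\to P(M),\qquad x\otimes y\mapsto x'y'',$$
has a nonzero kernel.

Bracketing with $u'$ and with $u''$, for $u\in\mathfrak g_1$, shows that this kernel is a $\mathfrak g_1\oplus\mathfrak g_1$-submodule. The module $\mathfrak g_1\otimes\mathfrak g_1$ is irreducible, so $x'y''=0$ for all $x,y\in\mathfrak g_1$. These are real-analytic functions on a connected manifold, and $x'\neq0$ for $x\neq0$. Hence $y''=0$.

It follows that $\mathfrak g\subset J^\perp$. So $J$ commutes with $\mathfrak g$ and consists of constants of mean zero. Therefore $J=0$.

**Step 2. $A_0\subset\hat{\mathfrak g}$.**

The algebra $A_0$ is finite-dimensional, has an invariant inner product, and has trivial centre. So it is compact semisimple. Its simply connected group $K$ acts on $M$ transitively and in a Hamiltonian way, and the moment map is a symplectic covering of a coadjoint orbit of $K$. Pulling back the Kähler structure of that orbit gives a $K$-invariant complex structure on $M$ compatible with $\omega$. It is $G$-invariant, because $\mathfrak g\subset A_0$.

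There is only one $G$-invariant compatible complex structure. Indeed, at a point fixed by a maximal torus of $G$, the tangent space is a sum of pairwise nonisomorphic real root planes. An invariant complex structure acts on each plane by a quarter turn, and compatibility with $\omega$ fixes the direction. So $K$ preserves the given Kähler metric, and $A_0\subset\hat{\mathfrak g}$.

**Step 3. The table.**

We use Onishchik's theorem [On; De]. For simple $G$, the Lie algebra of holomorphic vector fields on the flag manifold $M$ is $\mathfrak g_{\mathbb C}$, except in the three listed cases. In those cases it is the complexification of the algebra in the last column.

The algebra $\hat{\mathfrak g}_{\mathbb C}$ embeds in the holomorphic vector fields, because a nonzero gradient field on a compact manifold is not a Killing field. This gives the upper bound on $\hat{\mathfrak g}$.

In the three exceptional cases $b_2(M)=1$, so the $G$-invariant closed $2$-form is unique up to scale. Hence $\omega$ is invariant under the larger compact group, and the bound is attained. ∎
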